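\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal rate of vorticity gradient growth for axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w=\omega^\theta/r$ be the relative vorticity of an axisymmetric Euler flow without swirl in a domain of maximal radius $R$. We prove that $\log\|\nabla w\|_\infty=O(e^{\kappa t})$ with $\kappa=R\osc w_0/\pi$, and that in no domain can the constant in the underlying a priori estimate be lowered. Smooth solutions attain this rate for all time in the ball, in the periodic cylinder, and in every smooth convex body of revolution with an equatorial plane of symmetry. We also obtain double exponential growth for all time with no reflection symmetry of the domain or of the data, and with vorticity of one sign. This holds in every pipe with a cylindrical end and in every bounded domain with an acute edge. The rate is again optimal when the end or the edge has radius $R$.
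\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast small scales can form in axisymmetric Euler flows without swirl. Such flows are globally regular \cite{UY}, because $w=\omega^\theta/r$ is carried by the fluid. Do \cite{Do} proved that in a ball or a periodic cylinder $\|\nabla w\|_\infty$ grows at most double exponentially. He constructed a solution in the ball that grows double exponentially, and he expected the same in a cylinder. The exponents in his two bounds are unspecified constants.

\smallskip
Our first result identifies the exponent. It is $R\osc w_0/\pi$, where $R$ is the largest distance from the axis and $\osc w_0=\sup w_0-\inf w_0$. The upper bound holds in general domains of revolution, and in each of them it is saturated on arbitrarily long time intervals. Our second result shows that one solution can saturate it for all time when the domain is widest on a plane of symmetry. In the unit ball, for example, we find smooth data with $\|w_0\|_\infty=1$ and
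\[
\|\nabla w(t)\|_\infty=\exp\big((L+o(1))e^{2t/\pi}\big),\qquad 0<L<\infty,
\]
and no data with $\|w_0\|_\infty=1$ have a larger exponent than $2/\pi$.

\smallskip
These two results have planar antecedents. Kiselev and \v Sver\'ak \cite{KS} discovered the boundary mechanism in the disk, and Xu \cite{Xu} extended it to domains with an axis of symmetry. Zlato\v s \cite{Z} found the optimal planar constant $2/\pi$, attained it in the half-plane, and stated the extension to symmetric planar domains. Growth on the sphere is treated in \cite{CFQ}. Without a boundary, Denisov \cite{Den} obtained double exponential growth on long finite time intervals, and Chen and Zhang \cite{CZ} obtained it for all time for planar solutions of infinite energy.

\smallskip
All of these constructions rest on odd symmetry. Kiselev and \v Sver\'ak suggested that a corner might be able to replace it, and they asked about general domains. Our third result gives double exponential growth for all time with no reflection symmetry, in pipes and in bounded domains with an acute edge. We know of no earlier result of this kind, in the plane or in the axisymmetric class. The role of the symmetry plane is played by a cross-section that travels with a particle on the wall. In a flow with nearly constant $w>0$, the shear makes this section a one-way barrier. The perturbation stays behind it forever, and so the strain that it induces at the particle has a fixed sign.

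\smallskip
The proofs use an expansion of the velocity near a moving wall particle, in the spirit of \cite{KS,El}. They also use a pair of shrinking regions that drive each other together. This device comes from \cite{KS}, in the form given to it by Zlato\v s \cite{Z}; we modify it so that it tolerates the shear present when symmetry is absent. Conformal charts replace the explicit Green's function of \cite{Do}. Growth for all time in a \emph{smooth bounded} domain with no plane of symmetry is not settled here. Remark \ref{open} explains the obstruction.

\section{The setup}

Let $D\subset\R^3$ be a domain of revolution with connected boundary. Let $\Sigma$ be its meridional section in $\{(r,z):r>0\}$, and let $R=\sup_D r$. The part of $\partial\Sigma$ that comes from $\partial D$ is called the wall. We always assume that $D$ is of one of the following types.
\begin{enumerate}
\item[(I)] $D$ is smooth and bounded, or $D$ is the cylinder $\{r<R\}$, periodic in $z$.
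\item[(II)] $D$ is smooth, and outside a bounded set it consists of one or two half-infinite circular cylinders about the axis, its \emph{ends}.
\item[(III)] $D$ is bounded, and it is smooth except along one circle of positive radius, its \emph{edge}. Near the edge, $\Sigma$ is a straight sector of opening $\beta<\pi/2$.
\end{enumerate}
The Euler equations for $u=u^r\mathbf e_r+u^z\mathbf e_z$ with the no-flow condition read
\begin{equation}\label{euler}
\partial_tw+u\cdot\nabla w=0,\qquad (u^r,u^z)=\frac1r(-\psi_z,\psi_r),\qquad
-\psi_{rr}-\psi_{zz}+\frac{\psi_r}{r}=r^2w,
\end{equation}
with $\psi/r^2$ bounded and $\psi=0$ on the wall. In a cylinder or a pipe this normalizes the flux to be zero. We write $u[w]$ for the velocity determined by $w$.

Initial data $w_0$ are axisymmetric, nonconstant and smooth on $\overline D$, with bounded derivatives. In type (III) they are also constant near the edge. Each datum generates a unique global solution, for which $w$ is smooth (see Section \ref{sec:up}). The range of $w$ is conserved. We measure growth by
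\[
G(t)=\log\Big(e+\frac{\|\nabla w(t)\|_\infty}{\osc w_0}\Big).
\]

\subsection{Statement of main results}

\begin{theorem}\label{upper}
Let $D$ be of any of the three types, and put $\kappa=R\osc w_0/\pi$.

\smallskip
{\bf (a)} There is $C=C(D)$ such that, with $c_0=C\|w_0\|_\infty/\kappa$, the function $e^{-\kappa t}(G(t)+c_0)$ is nonincreasing. In particular
\begin{equation}\label{apriori}
G(t)+c_0\le (G(0)+c_0)\,e^{\kappa t},
\end{equation}
and $L=\lim_{t\to\infty}e^{-\kappa t}G(t)$ exists and is finite.

\smallskip
{\bf (b)} For all $T>0$ and $\eps\in(0,1)$ there is a datum with range $[-1,1]$ and $G(0)\ge1/\eps$ such that
\[
G(t)\ge(1-\eps)\,G(0)\,e^{\kappa t}\qquad(0\le t\le T).
\]
Thus the factor $R/\pi$ in $\kappa$ cannot be lowered in any domain.
\end{theorem}

\begin{theorem}\label{sym}
Let $D$ be of type {\rm(I)} and symmetric about $z=0$, and let $R_0=\sup\{r:(r,0)\in\Sigma\}$. For every $\eps\in(0,1)$ there is a datum, odd in $z$, with range $[-1,1]$ and $G(0)\ge1/\eps$, such that
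\[
G(t)\ge(1-\eps)\,G(0)\,e^{2R_0t/\pi}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{theorem}\label{nosym}
Let $D$ be of type {\rm(II)} or {\rm(III)}, and let $R_0$ be the radius of an end or of the edge. There is $\eta=\eta(D)>0$ with the following property. If $0<m<M\le(1+\eta)m$ and $\eps\in(0,1)$, then there is a datum with range $[m,M]$ and $G(0)\ge 1/\eps$, equal to $m$ outside a compact subset of $\overline D$, such that
\[
G(t)\ge(1-\eps)\,G(0)\,e^{R_0(M-m)t/\pi}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

When $R_0=R$, the exponent in Theorems \ref{sym} and \ref{nosym} equals $\kappa$. Then $0<L<\infty$, and $G(t)/(G(0)e^{\kappa t})$ can be kept as close to $1$ as we like for all $t\ge0$. Theorem \ref{sym} gives this for the ball, the periodic cylinder, and every smooth convex symmetric body. Theorem \ref{nosym} gives it for perturbations of Poiseuille flow in a straight pipe, for which $w$ is constant. It also gives it in any smooth bounded $D$ once an arbitrarily small acute ridge is added along an outermost circle.

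\subsection{Biot--Savart law}\label{sec:BS}

Near the axis we use the classical five-dimensional formulation \cite{Ni}. View $\phi=\psi/r^2$ and $w$ as functions on the body of revolution $\mathcal D\subset\R^4\times\R$ with section $\Sigma$. Then
\begin{equation}\label{five}
-\Delta_{\R^5}\phi=w,\qquad \phi|_{\partial\mathcal D}=0,\qquad u^r=-r\phi_z,\qquad u^z=2\phi+r\phi_r .
\end{equation}
Comparison with $(R^2-r^2)/8$ gives $|\phi|\le R^2\|w\|_\infty/8$. By the local elliptic estimates \cite[Chapters 6 and 9]{GT}, $|\nabla\phi|\le C\|w\|_\infty$ away from the edge. At the edge, Lemma \ref{edge} gives
\begin{equation}\label{edgebound}
|\psi|\le C\|w\|_\infty\operatorname{dist}(\cdot,\text{edge})^2 .
\end{equation}

Away from the axis we use conformal coordinates. Identify $(r,z)$ with $r+iz$. Write $B_\rho=\{|x|<\rho\}\subset\R^2$, $B^+_\rho=B_\rho\cap\{x_2>0\}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. A \emph{boundary chart} is an injective holomorphic map $F:B_4^+\to\Sigma$, smooth on the closure, that sends $\{x_2=0\}$ into the wall. An \emph{interior chart} is such a map on $B_4$. Put $d=|F'(0)|$. A family of charts is \emph{regular} if, for one constant $C_0$,
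\[
d\le C_0,\quad |F'|\ge \frac d{C_0},\quad \|F'\|_{C^2}\le C_0d,\quad r\circ F\ge \frac1{C_0},\quad |\psi\circ F|\le C_0d^2\|w\|_\infty\ \text{ for all }w .
\]

Every smooth wall point off the axis is $F(0)$ for a boundary chart that is regular on its own. To see this, take a small smooth simply connected subdomain of $\Sigma$ whose boundary follows the wall near the point. Its Riemann map from the half-plane is smooth up to the boundary with nonzero derivative \cite[Theorems 3.5 and 3.6]{Po}, and we compose it with a dilation.

For each $r_0>0$, the set $\overline\Sigma\cap\{r\ge r_0\}$, without the edge, is covered by the images of $\{|x|<1\}$ under one regular family. On compact parts finitely many charts suffice. In an end we use translates of finitely many affine charts. Near the edge we use dilates of finitely many affine charts, which are regular by \eqref{edgebound}.

In a chart put
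\[
W=w\circ F,\qquad \Psi=d^{-2}\psi\circ F,\qquad a=d^{-2}r^2|F'|^2,\qquad \mu=r/a,\qquad b=\nabla\log r,
\]
where $r$ stands for $r\circ F$. By \eqref{euler}, particles move in the chart with velocity $v$, where
\begin{equation}\label{chart}
v=\mu\nabla^\perp\Psi,\qquad -\Delta\Psi+b\cdot\nabla\Psi=aW .
\end{equation}
Let $\mathcal Nf=-\frac1{2\pi}\log|\cdot|*f$. For a boundary chart, $f$ is first extended oddly in $x_2$. Fix a cutoff $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$.

\begin{lemma}\label{split}
For a regular family, $\Psi=\mathcal N(\chi aW)+\Psi_1$, where
\[
\|\Psi\|_{C^1}+\|\Psi_1\|_{C^2}\le C\|w\|_\infty\qquad\text{on }\{|x|\le2\}.
\]
\end{lemma}

\begin{proof}
The coefficients $a,\mu,b$ are uniformly bounded in $C^1$. Also $|\Psi|\le C\|w\|_\infty$, and $\Psi=0$ on $\{x_2=0\}$ in a boundary chart. The $W^{2,q}$ estimate for \eqref{chart} therefore bounds $\Psi$ in $C^{1,1/2}$ on $\{|x|\le3\}$. There $\Delta\Psi_1=b\cdot\nabla\Psi$. The function $\Psi_1$ is bounded by $C\|w\|_\infty$ and has the same boundary condition, so the Schauder estimate applies.
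\end{proof}

In particular $|u|\le C\|w\|_\infty$ everywhere, and $|u|\le C\|w\|_\infty\operatorname{dist}(\cdot,\text{edge})$ in type (III).

\section{Gradient upper bound}

\subsection{Kato estimate with the sharp constant}

Here $\nabla u$ is the $2\times2$ gradient of $(u^r,u^z)$, measured in the operator norm.

\begin{proposition}\label{kato}
For bounded, nonconstant, Lipschitz $w$,
\[
\|\nabla u[w]\|_\infty\le\frac{R\osc w}{\pi}\log\Big(e+\frac{\|\nabla w\|_\infty}{\osc w}\Big)+C(D)\|w\|_\infty .
\]
\end{proposition}

\begin{proof}
Write $w$ as a constant plus a function bounded by $\frac12\osc w$. By linearity it suffices to prove that
\begin{equation}\label{kato1}
\|\nabla u\|_\infty\le\frac{2R}\pi\log N+C\qquad\text{if }|w|\le1,\quad N=e+\|\nabla w\|_\infty .
\end{equation}

\emph{Near the axis.} Work in a fixed neighborhood of the axis that avoids the edge. For $q\ge2$, the $L^q$ norm of $\nabla^2\phi$ on balls of a fixed small radius is at most $Cq$ (see \cite{Y}). Its $C^{1/2}$ seminorm is at most $CN$. Averaging over a ball of radius comparable to $N^{-2}$ gives $|\nabla^2\phi|\le CqN^{10/q}+C$. We take $q=10\log N$. Then \eqref{five} gives $|\nabla u|\le C_1r\log N+C$. This proves \eqref{kato1} for $r\le r_0$, once $r_0$ is small enough that $C_1r_0\le2R/\pi$.

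\emph{Away from the axis.} Take a chart from a regular family covering $\{r\ge r_0\}$, and a point $x$ with $|x|<1$. With a cutoff at scale $1/N$, split $\chi aW=f_1+f_2$. Here $f_1$ is supported in $\{|y-x|\le2/N\}$, and $f_2$ vanishes on $\{|y-x|\le1/N\}$. Since $|f_1|+N^{-1}|\nabla f_1|\le C$, scaling and the Schauder estimate give $|\nabla^2\mathcal Nf_1(x)|\le C$.

We have $|f_2(y)|\le a(x)+C|y-x|$. In a boundary chart, the odd extension of $f_2$ obeys the same bound and also vanishes for $|y-x|\le1/N$. This is because reflecting a point into the lower half-plane does not bring it closer to $x$. For a unit vector $e$ at angle $\vartheta_e$ we have $\partial_e^2\log|y|=-\cos2(\vartheta-\vartheta_e)/|y|^2$ in polar coordinates, and $\int_0^{2\pi}|\cos2\vartheta|\,d\vartheta=4$. Hence
\[
|\partial_e^2\mathcal Nf_2(x)|\le\frac4{2\pi}\int_{1/N}^5\big(a(x)+C\rho\big)\frac{d\rho}\rho\le\frac2\pi a(x)\log N+C .
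\]
Lemma \ref{split} and $\mu a=r$ now give $|\nabla v(x)|\le\frac2\pi r\log N+C$. Finally, $(\nabla u)\circ F=DF\,\nabla v\,DF^{-1}+O(1)$, and conjugation by the conformal matrix $DF$ preserves the norm.
\end{proof}

\subsection{Proof of Theorem \ref{upper}(a)}\label{sec:up}

Along trajectories, $|\nabla w|$ grows at a rate at most $\|\nabla u\|_\infty$. By Proposition \ref{kato},
\begin{equation}\label{gron}
G(t)\le G(s)+\kappa\int_s^t\big(G(\tau)+c_0\big)\,d\tau\qquad(0\le s\le t).
\end{equation}
Gronwall's inequality gives $G(t)+c_0\le(G(s)+c_0)e^{\kappa(t-s)}$, which is the claim. \qed

\medskip
The same estimate gives global existence in all three types of domain. Let $w^{(0)}=w_0$, and let $w^{(n+1)}$ be $w_0$ transported by $u[w^{(n)}]$. By induction as in \eqref{gron}, every iterate satisfies \eqref{apriori}. Therefore, on $[0,T]$,
\[
\|w^{(n+1)}(t)-w^{(n)}(t)\|_\infty\le C_T\int_0^t\|w^{(n)}-w^{(n-1)}\|_\infty\,d\tau .
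\]
The iterates converge to a Lipschitz solution, and the same inequality shows that it is unique. Schauder estimates then give smoothness. In type (III), $w$ stays constant near the edge because $|u|\le C\operatorname{dist}(\cdot,\text{edge})$. There the velocity is Lipschitz, and it is smooth off the edge.

\section{Gradient growth on the boundary}

\subsection{The velocity near a point of the wall}

The next lemma assumes no symmetry.

\begin{lemma}\label{key}
Let $F$ belong to a regular family of boundary charts, and let $p=(p_1,0)$ with $|p_1|\le\frac12$. Set
\begin{equation}\label{Lambda}
\Lambda(\rho)=\frac{2\,r(F(p))}{\pi}\int_{B_1^+\setminus B_\rho}\frac{y_1y_2}{|y|^4}\,W(p+y)\,dy .
\end{equation}
Then for $0<|x|\le1$ with $x_2\ge0$,
\[
\big|v(p+x)-v(p)-\Lambda(|x|)\,(-x_1,x_2)\big|\le C\|w\|_\infty|x| .
\]
\end{lemma}

\begin{proof}
Normalize $\|w\|_\infty=1$. Let $f(y)$ be the odd extension of $(\chi aW)(p+y)$, and let $\Gamma(y)=-\frac1{2\pi}\log|y|$. By Lemma \ref{split},
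\[
\nabla\Psi(p+x)-\nabla\Psi(p)=\int\big[\nabla\Gamma(x-y)-\nabla\Gamma(-y)\big]f(y)\,dy+O(|x|).
\]
The region $|y|<2|x|$ contributes $O(|x|)$. For $|y|\ge2|x|$ the bracket is $\nabla^2\Gamma(y)x+O(|x|^2|y|^{-3})$, and the error integrates to $O(|x|)$. At a further cost $O(|x|)$, we may integrate the main term over $|x|<|y|<1$ and replace $a(p+y)$ by $a(p)$.

The diagonal entries of $\nabla^2\Gamma$ are even in $y_2$, so they contribute nothing. The off-diagonal entry is $y_1y_2/(\pi|y|^4)$. Thus
\[
\nabla\Psi(p+x)-\nabla\Psi(p)=\mu(p)^{-1}\Lambda(|x|)\,(x_2,x_1)+O(|x|).
\]
To finish, use $v=\mu\nabla^\perp\Psi$, $\mu(p+x)=\mu(p)+O(|x|)$ and $|\nabla\Psi|\le C$.
\end{proof}

\subsection{Two regions that drive each other together}

We isolate the part of the argument common to all three lower bounds. Suppose that on $\overline{B_1^+}\times[0,T]$, with $T\le\infty$, a $C^1$ function $W$ satisfies
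\[
\partial_tW+V\cdot\nabla W=0,\qquad m\le W\le M .
\]
The field $V$ is continuous, Lipschitz in $x$, and tangent to $\{x_2=0\}$. Let $k>0$ and $A\ge1$ be constants, and let $\gamma(t)$ be continuous with $k\le\gamma\le2k$. Put
\[
\Lambda(\rho,t)=\frac{2\gamma(t)}{M-m}\int_{B_1^+\setminus B_\rho}\frac{y_1y_2}{|y|^4}\,W(y,t)\,dy,\qquad I(t)=\int_0^t\gamma(\tau)\,d\tau,
\]
and assume that
\begin{equation}\label{V}
\big|V(x,t)-\Lambda(|x|,t)(-x_1,x_2)\big|\le A|x| .
\end{equation}
In the applications $\gamma=r(M-m)/\pi$, with $r$ evaluated at a wall particle. Then $\Lambda$ agrees with \eqref{Lambda}.

For $0<\alpha\le\frac12$ and $\ell\ge1$ define
\[
\mathcal O(\alpha,\ell)=\big\{x:\ 0\le\sigma\le\ell,\ \ 0\le x_2\le x_1\sqrt{1+\sigma}\big\},\qquad\sigma=\log(\alpha/x_1).
\]
This set lies in $\{|x|\le\sqrt2\alpha\}$. We call the pair $(\alpha,\ell)$ \emph{filled} at time $t$ if $W(\cdot,t)=M$ on $\mathcal O(\alpha,\ell)$ and $W(\cdot,t)=m$ on its mirror image under $x_1\mapsto-x_1$.

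\begin{proposition}\label{wedge}
There are constants $K_1>A$ and $K_2>0$, depending only on $A$ and $k$, with the following property. Let
\[
\dot\alpha=-\big(\Lambda(\alpha,t)+K_1\big)\alpha,\quad\alpha(0)=\alpha_0\le\tfrac12,\qquad
\dot\ell=\gamma\ell-K_2\sqrt\ell,\quad\ell(0)=\ell_0\ge(1+K_2/k)^2 .
\]
Suppose that $(\alpha_0,\ell_0)$ is filled at time $0$ and that
\begin{equation}\label{sign}
\Lambda(\alpha(t),t)\ge-A\qquad\text{on }[0,T].
\end{equation}
Then $(\alpha(t),\ell(t))$ is filled at every time $t\in[0,T]$, and
\begin{equation}\label{concl}
\log\frac{\|\nabla W(t)\|_\infty}{M-m}\ge\ell(t)\ge\big(\sqrt{\ell_0}-K_2/k\big)^2e^{I(t)} .
\end{equation}
\end{proposition}

\begin{proof}
In polar coordinates,
\begin{equation}\label{polar}
-\rho\,\partial_\rho\Lambda=\frac{2\gamma}{M-m}\int_0^{\pi/2}\cos\vartheta\sin\vartheta\,\big[W(\rho,\vartheta)-W(\rho,\pi-\vartheta)\big]\,d\vartheta .
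\end{equation}
Hence $|\rho\,\partial_\rho\Lambda|\le\gamma$, and $\alpha$ stays positive. By \eqref{sign}, $\alpha$ decreases. The equation for $\sqrt\ell$ is linear and gives
\[
\sqrt{\ell}=e^{I/2}\Big(\sqrt{\ell_0}-\frac{K_2}2\int_0^te^{-I/2}\,d\tau\Big)\ge e^{I/2}\big(\sqrt{\ell_0}-K_2/k\big)\ge1 .
\]
If the pair is filled, then $W$ changes by $M-m$ between the points $(\pm\alpha e^{-\ell},0)$, which gives \eqref{concl}. It remains to show that the pair stays filled.

\smallskip
\emph{Step 1: the strain inside a filled pair.} Suppose that the pair is filled at time $t$, and let $x\in\mathcal O=\mathcal O(\alpha,\ell)$. Write $q=\sqrt{2+\sigma}$ and $J=\Lambda(|x|)-\Lambda(\alpha)$. We claim that
\begin{equation}\label{J}
J\ge\gamma\sigma-6kq .
\end{equation}
Since $x_1\le|x|\le qx_1$, we have $|x|=\alpha e^{-\tau_x}$ with $\tau_*\le\tau_x\le\sigma$, where $\tau_*=\sigma-\log q$.

Suppose first that $\tau_*\ge0$, and let $0\le\tau\le\tau_*$. Consider a point $y$ with $|y|=\alpha e^{-\tau}$ and polar angle $0\le\vartheta\le\arctan\sqrt{1+\tau}$. Then
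\[
\tau\le\log(\alpha/y_1)\le\tau+\tfrac12\log(2+\tau)\le\sigma\le\ell,
\]
so $y\in\mathcal O$. The remaining angles in $[0,\pi/2]$ have total weight $\int\cos\vartheta\sin\vartheta\,d\vartheta=\frac1{2(2+\tau)}$. Therefore \eqref{polar} is at least $\gamma\big(1-\frac2{2+\tau}\big)$ on this circle. We integrate over $[0,\tau_*]$, and on $[\tau_*,\tau_x]$ we use $|\rho\,\partial_\rho\Lambda|\le\gamma$. This gives
\[
J\ge\gamma\tau_*-2\gamma\log(2+\sigma)-\gamma\log q=\gamma\sigma-6\gamma\log q .
\]
If $\tau_*<0$, then $\sigma<\log q$ and $|\tau_x|\le\log q$. Thus $J\ge-\gamma\log q\ge\gamma\sigma-2\gamma\log q$. In both cases \eqref{J} follows from $2\log q\le q$ and $\gamma\le2k$.

\smallskip
\emph{Step 2: trajectories can only leave.} By \eqref{V}, a trajectory passing through $x\in\mathcal O$ satisfies
\[
\frac d{dt}\log x_1=-\Lambda(|x|)-E_1,\qquad\dot\sigma=J-K_1+E_1,\qquad|E_1|\le Aq .
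\]
We examine the three sides of $\mathcal O$ that are not on the wall.

On the side $\sigma=0$ we have $\alpha\le|x|\le\sqrt2\alpha$, so $J\le k$. Hence $\dot\sigma\le k+2A-K_1$, which is negative if $K_1>k+2A$.

The top side is the zero set of $g=\log(x_2/x_1)-\frac12\log(1+\sigma)$. There $x_2\ge x_1$, so $\frac d{dt}\log x_2=\Lambda(|x|)+E_2$ with $|E_2|\le Aq$. By \eqref{sign} and \eqref{J},
\begin{align*}
\dot g&=2\Lambda(\alpha)+\Big(2-\frac1{2(1+\sigma)}\Big)J+\Big(1-\frac1{2(1+\sigma)}\Big)E_1+E_2+\frac{K_1}{2(1+\sigma)}\\
&\ge k\sigma-(12k+4A)\sqrt{2+\sigma}+\frac{K_1}{2(1+\sigma)} .
\end{align*}
The sum of the first two terms is positive outside a bounded interval of $\sigma$. So we can fix $K_1=K_1(A,k)>k+2A$ such that $\dot g>0$ for every $\sigma\ge0$.

On the side $\sigma=\ell$ we have $q\le2\sqrt\ell$, so $\dot\sigma\ge\gamma\ell-(12k+2A+K_1)\sqrt\ell$. This exceeds $\dot\ell$ if we set $K_2=12k+2A+K_1+1$.

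Thus trajectories cross all three moving sides strictly outward. Estimate \eqref{V} is unchanged when the field is reflected in $x_1$, so the same holds for the mirror image.

\smallskip
\emph{Step 3: continuation.} Let $t_*$ be the supremum of the times up to which the pair is filled, and suppose that $t_*<T$. The pair is filled at $t_*$ by continuity. The strict inequalities of Step 2 hold at $t_*$ on compact sets, so they persist on an interval $[t_*,t_*+\delta]$. No trajectory crosses the wall. Hence any particle that lies in one of the two regions during this interval was in the same region at time $t_*$. The pair is therefore filled up to $t_*+\delta$, a contradiction.
\end{proof}

We shall use the following data. Let $S$ be smooth, odd and nondecreasing, with $S=0$ near $0$ and $S=1$ on $[1,\infty)$. Let $0\le\chi_0\le1$ be a smooth radial cutoff, equal to $1$ on $B_2$ and compactly supported in $B_4$. Put
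\begin{equation}\label{data}
Y(x)=\chi_0(x/\alpha_0)\,S(e^{\ell_0}x_1/\alpha_0).
\end{equation}
Both $Y$ and $Y_+=\max(Y,0)$ are smooth. In a given chart we take
\[
W_0=Y\quad\text{(with $M=1$, $m=-1$)},\qquad\text{or}\qquad W_0=m+(M-m)Y_+,
\]
and we extend $w_0$ by a constant outside the chart. In both cases $(\alpha_0,\ell_0)$ is filled at time $0$.

We always choose $\ell_0$ last, and $A$ and $k$ will not depend on it. Now $|G(0)-\ell_0|\le C$, and $G(t)\ge\ell(t)-C$ by \eqref{concl}, with $C$ independent of $\ell_0$ and $t$. So whenever Proposition \ref{wedge} applies and $\ell_0$ is large enough,
\begin{equation}\label{final}
G(0)\ge1/\eps\qquad\text{and}\qquad G(t)\ge(1-\eps/2)\,G(0)\,e^{I(t)}\quad\text{on }[0,T].
\end{equation}

\subsection{Proof of Theorem \ref{sym}}

By symmetry, the outward normal to the wall at $(R_0,0)$ is $\mathbf e_r$. Construct a chart at this point from a symmetric subdomain, as in Section \ref{sec:BS}. Normalize the Riemann map to send $0$ to $(R_0,0)$ and $i$ to a point with $z=0$. Its uniqueness gives $F(-\bar x)=\overline{F(x)}$. After a dilation, $z\circ F$ has the sign of $x_1$.

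Take $W_0=Y$ with $\alpha_0=\frac12$. The solution remains odd in $z$, so the plane $z=0$ is invariant. In the periodic case the plane half a period away is invariant as well. Hence $v(0,t)=0$ and $x_1W\ge0$ for all $t$, so $\Lambda\ge0$. By Lemma \ref{key}, Proposition \ref{wedge} applies with $V=v$, $\gamma=2R_0/\pi$ and $T=\infty$. The theorem follows from \eqref{final}. \qed

\subsection{Proof of Theorem \ref{nosym}}

We use positively oriented orthonormal coordinates $(X_1,X_2)$ in which a side of the wall lies on $X_2=0$.
\begin{itemize}
\item In type (II), reflect $D$ if necessary so that the chosen end extends to $z=-\infty$. Put $(X_1,X_2)=(z,R_0-r)$ and $h(\xi)=R_0$.
\item In type (III), place the edge at the origin, so that $\Sigma=\{0<X_2<X_1\tan\beta\}$ nearby. Put $h(\xi)=\xi\tan\beta$.
\end{itemize}
For $\xi\le\xi_0$, with $\xi>0$ in type (III), the segment $\Gamma_\xi=\{\xi\}\times[0,h(\xi)]$ is a cross-section. It cuts off a closed part $\Sigma_\xi$ of $\overline\Sigma$, on which $X_1\le\xi$. For a small fixed $\lambda>0$, the maps
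\[
F_\xi(x)=(\xi,0)+\lambda h(\xi)\,x
\]
form a regular family of boundary charts.

\smallskip
\emph{Step 1: the velocity on a cross-section.} Let $U=u[1]$. By Lemma \ref{base}, after decreasing $\xi_0$ we have on $\Gamma_\xi$
\begin{equation}\label{U}
U_1(\xi,0)\le-c\,h(\xi),\qquad U_1(\xi,X_2)-U_1(\xi,0)\ge c\,X_2 .
\end{equation}
On the other hand, for any bounded $\zeta$, the field $\tilde u=u[\zeta]$ satisfies
\begin{equation}\label{pert}
|\tilde u_1(\xi,X_2)|\le C\|\zeta\|_\infty h(\xi),\qquad|\tilde u_1(\xi,X_2)-\tilde u_1(\xi,0)|\le C\|\zeta\|_\infty X_2 .
\end{equation}
The first bound was noted after Lemma \ref{split}, and it implies the second when $X_2\ge\lambda h(\xi)$. For smaller $X_2$, apply Lemma \ref{key} in the chart $F_\xi$ at $x=(0,x_2)$. The term containing $\Lambda$, which is the only possible source of a logarithm, has zero first component there.

Set $\eta=c/(2C)$. If $m\le w\le M\le(1+\eta)m$, then $u=mU+u[w-m]$, and \eqref{U} and \eqref{pert} give
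\begin{equation}\label{barrier}
u_1(\xi,0)\le-\tfrac12cm\,h(\xi),\qquad u_1\ge u_1(\xi,0)\quad\text{on }\Gamma_\xi .
\end{equation}

\smallskip
\emph{Step 2: the barrier.} Choose $\xi(0)<\xi_0$. In the chart $F_{\xi(0)}$ take $W_0=m+(M-m)Y_+$ with $\alpha_0=\frac12$. Then $w_0=m$ on $\Sigma_{\xi(0)}$. Let $(\xi(t),0)$ be the wall particle that starts at $(\xi(0),0)$. By \eqref{barrier}, $\xi$ decreases. In type (III) it tends to $0$ exponentially and never reaches it.

Follow a particle outside $\Sigma_{\xi(t)}$ and close to $\Gamma_{\xi(t)}$, and put $s=X_1-\xi(t)>0$. The particle is within distance $Cs$ of $\Gamma_{\xi(t)}$, where $u_1\ge\dot\xi$. The velocity is Lipschitz on every finite interval $[0,T]$, so $\dot s\ge-C_Ts$. Thus $s$ cannot reach zero, and no particle ever enters $\Sigma_{\xi(t)}$. Consequently
\begin{equation}\label{clean}
w(\cdot,t)=m\quad\text{on }\Sigma_{\xi(t)}\qquad\text{for all }t\ge0 .
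\end{equation}

\smallskip
\emph{Step 3: growth.} Put $W(x,t)=w(F_{\xi(t)}(x),t)$. This function is transported by
\[
V(x,t)=v(x,t)-v(0,t)-x\,\frac d{dt}\log h(\xi(t)),
\]
where $v$ is the velocity in the chart $F_{\xi(t)}$. The last term is at most $CM|x|$ in size. So Lemma \ref{key} gives \eqref{V} with $\gamma(t)=r(t)(M-m)/\pi$, where $r(t)$ is the radius of the wall particle. By \eqref{clean}, $W=m$ for $x_1\le0$, while $W\ge m$ everywhere. Hence \eqref{polar} is nonnegative and $\Lambda\ge0$ for all time.

In type (II), $r(t)=R_0$. In type (III), $|r(t)-R_0|\le\xi(t)\le\xi(0)e^{-c'mt}$. Taking $\xi(0)$ small in the latter case, we have in both
\[
\tfrac23R_0\le r(t)\le\tfrac43R_0,\qquad I(t)\ge R_0(M-m)t/\pi-\eps/2 .
\]
Proposition \ref{wedge} applies with $T=\infty$, and \eqref{final} completes the proof. \qed

\subsection{Proof of Theorem \ref{upper}(b)}

Here $\kappa=2R/\pi$. Fix a boundary chart $F$ at a smooth wall point whose radius $\varrho$ satisfies $\varrho>R/2$ and $2(R-\varrho)T/\pi<\eps/2$. Take $W_0=Y$ with $\alpha_0=\delta$ small. Let $p(t)$ be the wall particle that starts at the origin of the chart, and define $\Lambda$ by \eqref{Lambda} with $p=p(t)$.

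By Lemma \ref{small}, $p(t)\to0$ as $\delta\to0$, uniformly in $t\le T$ and in $\ell_0$. So by Lemma \ref{key}, the function $W(p(t)+x,t)$ and the field $V=v(p(t)+x,t)-v(p(t),t)$ satisfy \eqref{V}. We may take $k=\kappa/2$ and an $A\ge1$ that is independent of $\delta$ and $\ell_0$. This fixes $K_1$. For small $\delta$ we also have $I(t)\ge\kappa t-\eps/2$ on $[0,T]$.

It remains to check \eqref{sign}. Put $s=\log(\delta/\alpha)$. As long as $s\ge0$, Lemma \ref{small} gives
\[
\dot s=\Lambda(\alpha,t)+K_1\le C(1+s)+K_1 .
\]
Hence $s<\log N$ up to time $T$, for some $N$ independent of $\delta$ and $\ell_0$. By the same lemma, we can choose $\delta$ so small that $\Lambda(\rho,t)\ge-1$ for $\delta/N\le\rho\le\delta$ and $t\le T$. Then $s$ increases, $\alpha$ stays in this interval, and \eqref{sign} holds. We now take $\ell_0$ large and apply \eqref{final}. \qed

\begin{remark}\label{open}
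Apart from the expansion \eqref{V}, the only global input is \eqref{sign}. It is supplied by symmetry in Theorem \ref{sym} and by the barrier in Theorem \ref{nosym}. In a smooth bounded domain the barrier argument fails. If the domain meets the axis, the wall particle converges exponentially to a pole, so $I(t)$ stays bounded. If it does not, fluid left behind the barrier can travel around the section and return in front of it. We therefore do not prove growth for all time in smooth bounded domains without a plane of symmetry. Nor do we determine the best exponent attainable for all time when $R_0<R$.
\end{remark}

\appendix

\section{Estimates at an edge and in an end}

We use the coordinates $X$ from the proof of Theorem \ref{nosym}.

\begin{lemma}\label{edge}
In type {\rm(III)}, estimate \eqref{edgebound} holds. Moreover, let $Q=\frac12X_2(X_1\tan\beta-X_2)$. There is $s_0>2$ such that the stream function of $w\equiv1$ satisfies, near the edge,
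\[
|\nabla^j(\psi-R_0^2Q)|\le C|X|^{s_0-j},\qquad j=0,1,2 .
\]
\end{lemma}

\begin{proof}
Write $\mathcal L=-\partial_r^2-\partial_z^2+r^{-1}\partial_r$. Choose $2<s_0<\nu<\pi/\beta$ with $s_0\le3$. For $s\in\{2,s_0\}$ put $H_s=|X|^s\cos\nu(\vartheta-\beta/2)$, where $\vartheta$ is the polar angle of $X$. On the closed sector $H_s$ is comparable to $|X|^s$, and $-\Delta H_s=(\nu^2-s^2)|X|^{-2}H_s$. Therefore $\mathcal LH_s\ge c|X|^{s-2}$ on a small sector $\{|X|<\rho_0\}$.

Now $\mathcal L\psi=r^2w$, the function $\psi$ vanishes on the two sides, and $|\psi|\le C\|w\|_\infty$ on the arc. The maximum principle gives $|\psi|\le C\|w\|_\infty H_2$, which is \eqref{edgebound}.

The polynomial $Q$ vanishes on both sides, and $-\Delta Q=1$. So for $w\equiv1$ the function $\mathcal L(\psi-R_0^2Q)$ is smooth and $O(|X|)$. Comparison with $H_{s_0}$ proves the case $j=0$. Schauder estimates on dyadic annuli give the cases $j=1,2$.
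\end{proof}

\begin{lemma}\label{base}
Estimate \eqref{U} holds sufficiently far along the end, or sufficiently close to the edge.
\end{lemma}

\begin{proof}
In the end, $\phi-(R_0^2-r^2)/8$ is a bounded harmonic function on a half-infinite cylinder in $\R^5$, and it vanishes on the lateral boundary. By separation of variables, it decays exponentially together with its derivatives. Thus $U^z$ converges in $C^1$ to the profile $(R_0^2-2r^2)/4$. This profile equals $-R_0^2/4$ on the wall, and it exceeds that value by $(R_0^2-r^2)/2\ge R_0X_2/2$.

At the edge, $U_1=-r^{-1}\partial_{X_2}\psi$. Lemma \ref{edge} gives $U_1(\xi,0)=-\frac12R_0\xi\tan\beta+o(\xi)$ and $\partial_{X_2}U_1=R_0+o(1)$.
\end{proof}

\section{Data of small support}

\begin{lemma}\label{small}
In the setting of the proof of Theorem \ref{upper}(b), fix $N>1$. The following statements hold as $\delta\to0$, uniformly in $t\in[0,T]$ and $\ell_0\ge1$.
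\begin{enumerate}
\item[(i)] $p(t)=o(\delta)$.
\item[(ii)] $\Lambda(\rho,t)\ge-o(1)$, uniformly for $\delta/N\le\rho\le\delta$.
\item[(iii)] $|\Lambda(\rho,t)|\le C(1+\log(\delta/\rho))$ for $\rho\le\delta$, where $C$ depends only on the chart.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow preserves $r\,dr\,dz$, so the support of $w(t)$ has measure $O(\delta^2)$. The region $|y|>\delta$ therefore contributes $O(1)$ to \eqref{Lambda}. This proves (iii).

The bound $|\phi|\le R^2\|w\|_\infty/8$ gives, by duality, $\|\phi\|_{L^1(\mathcal D)}\le C\|w\|_{L^1(\mathcal D)}\le C\delta^2$. The local estimate for \eqref{chart} then gives $\|\Psi\|_{W^{2,3/2}(B_3^+)}\le C\delta^{4/3}$. So $\Delta\Psi_1=b\cdot\nabla\Psi$ is $O(\delta^{4/3})$ in $L^6(B_3^+)$, while $\Psi_1$ is $O(\delta^2)$ in $L^1(B_3^+)$. It follows that $|\nabla\Psi_1|\le C\delta^{4/3}$ on $B_2^+$. Also $|\nabla\mathcal N(\chi aW)|\le C\delta$, by the bound on the measure of the support. Hence $p(t)$ and the support of $W$ stay in $\{|x|\le C(1+T)\delta\}$.

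Take any sequence of data with $\delta=\delta_n\to0$, and put
\[
W_n(y,t)=W(\delta_ny,t),\qquad v_n(y,t)=\delta_n^{-1}v(\delta_ny,t),\qquad \mu_n(y)=\mu(\delta_ny).
\]
The functions $W_n$ are bounded by $1$ and supported in a fixed ball. By the estimates above, $v_n-\varrho\nabla^\perp\mathcal NW_n\to0$ locally uniformly. The transport equation can be written as
\[
\partial_t(W_n/\mu_n)+\operatorname{div}(v_nW_n/\mu_n)=0 .
\]
Along a subsequence, therefore, $W_n(t)$ converges weak-$*$ to some $W_\infty(t)$, uniformly in $t$, and $v_n\to\varrho\nabla^\perp\mathcal NW_\infty$ locally uniformly.

Thus $-\varrho W_\infty$, extended oddly in $y_2$, is a bounded compactly supported weak solution of the planar Euler equation. By Yudovich's theorem (\cite{Y}, \cite[Chapter 8]{MB}), such a solution is unique and is transported by the flow of its log-Lipschitz velocity. The datum $W_\infty(0)$ is odd in $y_1$ and nonnegative in the first quadrant. So $W_\infty(t)$ keeps both properties, and the origin is at rest.

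Uniqueness of the limiting trajectory gives $p(t)/\delta_n\to0$. Consequently
\[
\Lambda(\delta_n\rho,t)\longrightarrow\frac{2\varrho}\pi\int_{|y|>\rho,\ y_2>0}\frac{y_1y_2}{|y|^4}\,W_\infty(y,t)\,dy\ \ge0,
\]
uniformly for $1/N\le\rho\le1$ and $t\le T$. Since the sequence was arbitrary, (i) and (ii) follow.
\end{proof}

\end{document}
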